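\documentclass[abstract=true]{scrartcl}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand\AUT{\mathrm{AUT}}
\newcommand\Acal{\mathcal{A}}
\newcommand\eps{\varepsilon}

\title{A renewal proof that self-avoiding walk is ballistic on graphs with infinitely many ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Lehner, Lindorfer and Panagiotis. On a quasi-transitive graph with infinitely many ends, none of them fixed by the automorphism group, the number of self-avoiding walks of length $n$ is $\mu^n$ times a positive periodic sequence, up to an exponentially small relative error. Moreover, all but an exponentially small fraction of these walks end at distance of order $n$ from their starting point. We deduce both statements from one estimate: almost every walk has linearly many renewal steps. The estimate takes three counting arguments, and a scalar renewal equation replaces the system of equations in the original proof.
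\end{abstract}

\section{Introduction}

A walk on a graph is \emph{self-avoiding} if no vertex occurs in it twice. Such walks go back to Flory's work on polymers \cite{Flory}. The two basic problems about them are to count the walks of a given length, and to find how far a typical one travels. On $\mathbb Z^d$ both were solved for $d\geq 5$ by Hara and Slade \cite{HS}, and both are open for $d=2,3,4$. We refer to \cite{MS} for the Euclidean theory and to \cite{GL} for a survey of the model on general transitive graphs.

This paper is about graphs that can be split into several infinite pieces by removing finitely many vertices. Alm and Janson \cite{AJ} dealt with one-dimensional lattices, which have two ends. Gilch and M\"uller \cite{GM} counted the walks on free products of graphs, Li \cite{Li} obtained positive speed under assumptions on the separating sets, and Lehner and Lindorfer \cite{LL} showed that the generating function is algebraic when all ends are thin. The general results below are due to Lehner, Lindorfer and Panagiotis \cite{LLP}. Our contribution is a simpler proof.

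All graphs are simple, connected and locally finite. Fix a vertex $o$ of a quasi-transitive graph $G$, and let $c_n$ count the self-avoiding walks of length $n$ from $o$. By a theorem of Hammersley \cite{Ham}, the \emph{connective constant}
\begin{equation}\label{eq:mu}
\mu=\lim_{n\to\infty}c_n^{1/n}
\end{equation}
exists and is the same for every choice of $o$. The first theorem identifies the correction to $\mu^n$.

\begin{thm}\label{thm:count}
Let $G$ be a quasi-transitive graph with infinitely many ends, none of which is fixed by $\AUT(G)$. There are an integer $k\geq1$ and constants $a_0,\dots,a_{k-1},c>0$ such that
\[
c_{qk+r}=a_r\mu^{qk+r}\bigl(1+O(e^{-cq})\bigr)\qquad(q\geq1,\ 0\leq r<k).
\]
Consequently $C_1\mu^n\leq c_n\leq C_2\mu^n$ for some $C_1,C_2>0$ and all $n\geq 1$. For transitive $G$ one may take $C_1=1$.
\end{thm}

The second theorem is about speed. Let $\mathbb P_n$ be the law of a uniformly chosen self-avoiding walk $(w_0,\dots,w_n)$ with $w_0=o$, and let $d_G$ denote graph distance.

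\begin{thm}\label{thm:ballistic}
For $G$ as in Theorem~\ref{thm:count}, there are $c,t>0$ such that
\[
\mathbb P_n\bigl(d_G(w_0,w_n)\geq cn\bigr)\geq 1-e^{-tn}\qquad(n\geq1).
\]
\end{thm}

As observed in \cite{LLP}, the transitive graphs excluded by these theorems are non-unimodular, and so are covered by earlier work of Hutchcroft \cite{Hut}. This has the following consequence.

\begin{thm}\label{thm:transitive}
On every transitive graph with infinitely many ends, $\mu^n\leq c_n\leq C\mu^n$ for some $C$ and all $n\geq1$, and the conclusion of Theorem~\ref{thm:ballistic} holds.
\end{thm}

\subsection{Tools and proof methods}

The proof in \cite{LLP} records every way in which a walk can cross the separators of an invariant tree decomposition. This leads to a system of equations, whose analyticity has to be established and whose Jacobian has to be studied block by block. We keep track of only one kind of crossing. We fix a finite edge cut that is nested with its translates, and call a step of a walk a \emph{renewal} if the walk crosses a translate of the cut at this step, along a prescribed arc, and at no other step. Walks split into independent pieces at their renewals. Theorems~\ref{thm:count} and~\ref{thm:ballistic} therefore follow once we know that walks with few renewals are exponentially rare. We show this in three stages.

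\begin{enumerate}[label=(\arabic*)]
\item In \emph{any} finite set of vertices, a positive proportion of the vertices lie next to an infinite branch of $G$ that misses the set. So any walk, however tangled, can be unfolded at linearly many places. It follows that in a typical walk a proportion $\delta$ of the steps look like renewals within a time window of size $M$. Here $\delta$ does not depend on $M$.
\item Each renewal that leads towards a prescribed vertex costs a constant factor. Every step found in (1) leads towards the starting vertex, either in the walk or in its reversal. Hence walks with two prescribed endpoints are exponentially rare.
\item A step that looks like a renewal but is not one lies on a long subwalk whose endpoints are close together. By (2), such subwalks cover only a small part of a typical walk.
\end{enumerate}

Apart from \eqref{eq:mu} and basic facts about ends, the only result we quote in proving Theorems~\ref{thm:count} and~\ref{thm:ballistic} is Dunwoody's theorem on nested cuts \cite{Dun}. Several of the ideas are borrowed, however. Irreducible bridges and pattern arguments come from Kesten \cite{Kes}, and the use of an exponential gap for irreducible pieces is familiar from Ornstein--Zernike theory \cite{CC}. The unfolding in (1) is a version of the surgery in \cite{Li} and of the reflection-extension in \cite{LLP}; there it is applied to walks already known to avoid suitable separators. We find the places at which to unfold by the trifurcation count of Burton and Keane \cite{BK}. Exposed vertices play a similar role on hyperbolic graphs in \cite{MW,Pan}. Stage (3) is close in spirit to Panagiotis's deduction of ballisticity from the rarity of polygons \cite{Pan}.

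\subsection{Paper organisation}

Section~\ref{sec:defs} fixes notation and proves two facts about ends, and Section~\ref{sec:renewals} sets up the renewal structure. Stage (1) is carried out in Section~\ref{sec:local}, and stages (2) and (3) in Section~\ref{sec:gap}. The three theorems are deduced in Section~\ref{sec:proofs}.

\section{Definitions and basic background}\label{sec:defs}

From now on $G$ is quasi-transitive and has infinitely many ends. We write $V$ for its vertex set, $\Delta$ for its maximum degree, $B(v,r)$ for the closed ball of radius $r$ around $v$, and $\Gamma=\AUT(G)$. A \emph{translate} is an image under an element of $\Gamma$. Except in Lemma~\ref{lem:two} and in the proof of Theorem~\ref{thm:transitive}, we assume that $\Gamma$ fixes no end.

\subsection{Definition of the model}

A \emph{self-avoiding walk} (SAW) of length $\abs w=n$ is a sequence $w=(w_0,\dots,w_n)$ of distinct vertices in which consecutive vertices are adjacent. Its \emph{steps} are the arcs (oriented edges) from $w_{i-1}$ to $w_i$. We write $w[u,v]$ for the subwalk from the vertex $u$ to the vertex $v$.

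Let $\bar c_n$ be the maximum over $x\in V$ of the number of SAWs of length $n$ from $x$. There are finitely many orbits of vertices, so \eqref{eq:mu} gives $\bar c_n^{\,1/n}\to\mu\geq1$. Thus
\[
\phi(n):=\sum_{m=0}^n\bar c_m\mu^{-m}=e^{o(n)}.
\]
A family of SAWs is \emph{rare} if there are $C,t>0$ such that, for all $x$ and $n$, at most $Ce^{-tn}\mu^n$ of its members start at $x$ and have length $n$.

\subsection{Cones and ends}

The \emph{boundary} $\partial X$ of $X\subseteq V$ consists of the vertices outside $X$ that have a neighbour in $X$. A \emph{cone} is an infinite connected set of vertices with finite boundary. An end \emph{lies in} a cone if its rays have tails in that cone. Recall that any sequence of vertices tending to infinity has a subsequence \emph{converging} to some end $\omega$. This means that for every finite $S$, almost all of its terms belong to the component of $G-S$ in which $\omega$ lies.

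Some finite set separates three ends, and every large enough ball contains a translate of it. We can therefore fix $\rho$ such that $G-B(v,\rho)$ has at least three infinite components for every $v\in V$.

\begin{lem}\label{lem:two}
Every cone contains two disjoint cones.
\end{lem}
\begin{proof}
Given a cone $D$, choose a finite connected set $S\supseteq\partial D$ and a vertex $v\in D$ with $d_G(v,S)>\rho$. The set $(V\setminus D)\cup S$ is connected and misses $B(v,\rho)$, so it lies in one component of $G-B(v,\rho)$. Two other components are infinite, and they are contained in $D$.
\end{proof}

The next lemma is a standard consequence of the contraction property of $\Gamma$ acting on the ends; see \cite{Woe}. It is the only place where we use that no end is fixed.

\begin{lem}\label{lem:compress}
If $D$ and $X$ are cones and $V\setminus X$ is infinite, then $D$ contains a translate of $X$.
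\end{lem}
\begin{proof}
We first find, for every cone $D$, an end $\omega_D$ with the following property.
\begin{equation}\label{eq:star}
\text{If $\omega_D$ does not lie in a cone $Y$, then $D$ contains a translate of $Y$.}
\end{equation}
By quasi-transitivity there are $g_n\in\Gamma$ with $g_no\in D$ and $d_G(o,g_no)\to\infty$. After passing to a subsequence, $g_n^{-1}o$ converges to an end, which we call $\omega_D$. Let $Y$ be as in \eqref{eq:star} and let $y\in Y$. For large $n$ we have $g_ny\in D$, since $g_ny$ stays within bounded distance of $g_no$. Likewise $g_n^{-1}\partial D$ misses $Y$ for large $n$, since it stays within bounded distance of $g_n^{-1}o$. The connected set $g_nY$ then meets $D$ and misses $\partial D$, so $g_nY\subseteq D$.

Now let $D'$ be a cone disjoint from $X$. As $\omega_D$ is not fixed, there is $g\in\Gamma$ with $g\omega_D\neq\omega_{D'}$. Take a cone $Y$ in which $g\omega_D$ lies and $\omega_{D'}$ does not. By \eqref{eq:star} for $D'$, there is $h\in\Gamma$ with $hY\subseteq D'$. Then $hg\omega_D$ lies in $D'$, so $\omega_D$ does not lie in $(hg)^{-1}X$. Apply \eqref{eq:star} to this translate of $X$.
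\end{proof}

\section{Gates and renewals}\label{sec:renewals}

In this section we describe how SAWs are cut into independent pieces. We start from Dunwoody's theorem \cite{Dun}; for a short proof of the form stated here see \cite[Theorem~3.3]{Kro}.

\begin{thm}[Dunwoody]\label{thm:dunwoody}
The vertex set of a connected, locally finite graph with more than one end can be partitioned into two infinite connected sets $L$ and $R$, joined by finitely many edges, so that for every automorphism $g$ one of the sets $L\cap gL$, $L\cap gR$, $R\cap gL$, $R\cap gR$ is empty.
\end{thm}

Fix such a partition of $V$ and an arc $f_0$ from $L$ to $R$. The translates of $f_0$ are called \emph{gates}. For each gate $f$ fix $\gamma_f\in\Gamma$ with $\gamma_ff_0=f$, and put $L_f=\gamma_fL$ and $R_f=\gamma_fR$.

These sets do not depend on the choice of $\gamma_f$. Indeed, if $gf_0=f_0$, then $L\cap gL$ and $R\cap gR$ are non-empty, so one of $R$ and $gR$ contains the other. They have equally many vertices in each ball around the head of $f_0$, so they coincide. In particular $R_{gf}=gR_f$ for all $g\in\Gamma$. Let $d_0$ be the largest distance between two vertices incident with edges joining $L$ to $R$.

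A step $f$ of a SAW $w$ is a \emph{renewal} of $w$ if $f$ is a gate and no other step of $w$ goes between $L_f$ and $R_f$, in either direction. Equivalently, $f$ is a gate, the vertices of $w$ before $f$ lie in $L_f$, and those after $f$ lie in $R_f$. A renewal of $w$ is also a renewal of every subwalk containing it.

\begin{rmk}\label{rmk:reverse}
We could equally have started from $(R,L)$ and the reverse of $f_0$. The renewals of a reversed walk would then be the reversed renewals. So each statement below also holds in a \emph{reversed form}, with time running backwards and $L_f$ and $R_f$ interchanged.
\end{rmk}

\begin{lem}\label{lem:glue}
\begin{enumerate}[label=(\roman*)]
\item If $f$ and $f'$ are renewals of a SAW and $f$ comes first, then $R_{f'}\subseteq R_f$.
\item Suppose that $f$ is the last step of a SAW $w$, the first step of a SAW $w'$, and a renewal of both. Gluing $w$ and $w'$ along $f$ gives a SAW whose renewals are exactly those of $w$ and those of $w'$.
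\end{enumerate}
\end{lem}
\begin{proof}
In (i), the walk starts in $L_f\cap L_{f'}$, passes through $R_f\cap L_{f'}$ and ends in $R_f\cap R_{f'}$. Hence $L_f\cap R_{f'}$ is empty by Theorem~\ref{thm:dunwoody}.

In (ii), the glued walk lies in $L_f$ before $f$ and in $R_f$ after $f$, so it is self-avoiding. If $f'$ is a renewal of $w$, then $R_f\subseteq R_{f'}$ by (i), so $f'$ remains a renewal. If $f'$ is a renewal of $w'$, then $L_f\subseteq L_{f'}$, and the same is true. Conversely, a renewal of the glued walk is a renewal of $w$ or of $w'$.
\end{proof}

A \emph{bridge} is a SAW whose first and last steps are renewals; a single gate counts as a bridge. A bridge with $p+1$ renewals has \emph{rank} $p$. Let
\[
I(z)=\sum_\beta z^{\abs\beta-1},
\]
where the sum is over the bridges of rank $1$ with first step $f_0$. By Lemma~\ref{lem:glue} and invariance, the corresponding sum over the bridges of rank $p$ starting with any given gate is $I(z)^p$. For $0\leq z<1/\mu$ we get $\sum_pI(z)^p\leq\sum_n\bar c_{n+1}z^n<\infty$, and so $I(z)<1$. By monotone convergence,
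\begin{equation}\label{eq:kraft}
I(1/\mu)\leq1.
\end{equation}

We also need a way to create renewals. An \emph{exit} from $x$ is a SAW starting at $x$ whose last step $f$ is a renewal. Its \emph{territory} consists of its vertices together with $R_f$. Dually, an \emph{entrance} to $x$ is a SAW ending at $x$ whose first step $f$ is a renewal, and its territory consists of its vertices together with $L_f$. If a SAW ends at $x$ and meets the territory of an exit from $x$ only in $x$, then following it by that exit gives another exit. The analogous statement holds for entrances.

\begin{lem}\label{lem:exit}
For every cone $D$ and every $x\in D$, there are an exit from $x$ and an entrance to $x$ whose territories are contained in $D$.
\end{lem}
\begin{proof}
Choose a finite connected set $S$ with $\partial R\subseteq S\subseteq L$. Then $S\cup R$ is a cone with infinite complement. By Lemmas~\ref{lem:two} and~\ref{lem:compress}, there is $g\in\Gamma$ with $g(S\cup R)\subseteq D\setminus\{x\}$. Follow a shortest path in $D$ from $x$ to $gS$. It misses $gR$, because $gS$ contains the boundary of $gR$. Continue along a path in $gS$ to the tail of $gf_0$, and then take the step $gf_0$. This is the required exit. The entrance is given by the reversed form of this argument.
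\end{proof}

\section{Local renewals}\label{sec:local}

A step of a SAW is an \emph{$M$-renewal} if it is a renewal of the subwalk formed by this step, the $M$ steps before it and the $M$ steps after it (or as many of these as exist). Every renewal is an $M$-renewal. Our aim in this section is the following pattern theorem. It is essential that $\delta$ does not depend on $M$, although the constants in the definition of rarity may.

\begin{pro}\label{pro:local}
There is $\delta>0$ such that, for every $M\geq1$, the SAWs $w$ whose number of $M$-renewals is less than $\delta\abs w$ form a rare family.
\end{pro}

The geometric input is that every finite set has many exposed vertices.

\begin{lem}\label{lem:exposed}
There are $\eps\in(0,1)$ and $\ell\in\mathbb N$ with the following property. In every finite set $A\subseteq V$ one can select at least $\eps\abs A$ vertices $v$, and for each of them an exit $\kappa_v^+$ from $v$ and an entrance $\kappa_v^-$ to $v$ of length at most $\ell$, such that the sets
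\[
T_v=(\text{territory of }\kappa_v^+)\cup(\text{territory of }\kappa_v^-)
\]
are pairwise disjoint and satisfy $T_v\cap A=\{v\}$.
\end{lem}
\begin{proof}
Let $U$ be a maximal subset of $A$ such that the balls $B(u,\rho)$, $u\in U$, are disjoint. Every vertex of $A$ is within distance $2\rho$ of $U$, so $\abs U\geq2\eps\abs A$ for a constant $\eps\in(0,1)$. Call $u\in U$ \emph{good} if some infinite component $C_u$ of $G-B(u,\rho)$ misses $U$.

At least half of the vertices of $U$ are good. To see this, contract each ball $B(u,\rho)$ to its centre $u$, and take a minimal tree containing $U$ in the resulting graph. The leaves of this tree belong to $U$. If $u$ is not good, then it separates three other vertices of $U$ from one another, so it has degree at least $3$ in the tree. A finite tree has at least as many leaves as vertices of degree at least $3$, and the claim follows.

For good $u$, the connected sets $Y_u=B(u,\rho)\cup C_u$ are pairwise disjoint. Indeed, let $u\neq u'$ be good. The ball $B(u,\rho)$ is connected, misses $B(u',\rho)$ and contains $u\notin C_{u'}$, so it misses $Y_{u'}$. Since $Y_{u'}$ is connected and contains $u'\notin C_u$, it misses $C_u$ as well.

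Fix a good $u$. A vertex of $A\cap C_u$ is joined to $U$ by a path of length at most $2\rho$, and this path must meet $B(u,\rho)$. Thus $A\cap C_u\subseteq B(u,3\rho)$. It follows that $C_u$ contains an infinite component $D$ of $G-B(u,3\rho)$, and that $D$ misses $A$. Take a geodesic of length $3\rho+1$ from $u$ to a vertex $x\in D$. It lies in $Y_u$ and meets $D$ only in $x$. Select the last vertex $v$ of $A$ on this geodesic. Lemma~\ref{lem:exit} gives an exit from $x$ and an entrance to $x$ with territories in $D$. Extend both along the geodesic to $v$, and call the results $\kappa_v^+$ and $\kappa_v^-$. Then $T_v\subseteq Y_u$ and $T_v\cap A=\{v\}$. Up to translation there are only finitely many triples $(u,D,x)$, so the lengths can be bounded by a constant $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:local}]
Put $K=\ell^2\Delta^\ell$ and $\delta=\eps/(4K\mu^{2\ell})$. Given $M$, $n$ and a vertex $x$, let $\Acal$ be the set of SAWs of length $n$ from $x$ whose number of $M$-renewals is less than $\delta n$, and let
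\[
j=\left\lfloor\frac{\delta n}{2(\ell+M)}\right\rfloor.
\]
For each $w\in\Acal$, apply Lemma~\ref{lem:exposed} to the vertex set of $w$. Let $H$ be any set of $j$ selected vertices, say $v_1,\dots,v_j$ in the order of $w$. We cut $w$ at these vertices and extend the pieces to
\[
\beta_0=w[w_0,v_1]\,\kappa^+_{v_1},\qquad
\beta_i=\kappa^-_{v_i}\,w[v_i,v_{i+1}]\,\kappa^+_{v_{i+1}}\quad(0<i<j),\qquad
\beta_j=\kappa^-_{v_j}\,w[v_j,w_n].
\]
By the properties of the sets $T_v$, the walk $\beta_0$ is an exit, $\beta_j$ is an entrance, and the other $\beta_i$ are bridges. Starting from $\beta_0$, we glue on $\beta_1,\dots,\beta_j$ in turn: if the walk built so far ends with the gate $f$ and $\beta_i$ starts with the gate $f'$, we glue on $\gamma_f\gamma_{f'}^{-1}\beta_i$ and call $f$ the $i$-th \emph{seam}. By Lemma~\ref{lem:glue}, the result is a SAW $w^H$ from $x$ in which all $j$ seams are renewals. (If $j=0$, then $w^H=w$.) We now bound the number of pairs $(w,H)$ in three steps.

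First, $\abs{w^H}\leq n+2\ell j\leq2n$, so there are at most $\mu^{n+2\ell j}\phi(2n)$ possibilities for $w^H$.

Second, the inserted steps of $w^H$ form $j$ runs, each of length at most $2\ell$. Any step more than $M$ steps away from all these runs has the same window as the corresponding step of $w$, up to translation. So the number of $M$-renewals of $w^H$ is at most $\delta n+2(\ell+M)j\leq2\delta n$. The seams are among them, which leaves at most $\binom{\lfloor2\delta n\rfloor}{j}$ possibilities for the set of seams.

Third, $w^H$ and its seams determine $(w,H)$ up to $K^j$ possibilities. Indeed, they determine $\beta_0$. Once $\beta_{i-1}$ is known, there are at most $\ell$ choices for the length of $\kappa^+_{v_i}$, which determines $v_i$, and then at most $\ell\Delta^\ell$ choices for $\kappa^-_{v_i}$. The first step of $\kappa^-_{v_i}$ and the $i$-th seam determine the automorphism that was applied to $\beta_i$, and hence $\beta_i$ itself.

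Altogether,
\[
\abs\Acal\binom{\lceil\eps n\rceil}{j}\leq\mu^{n+2\ell j}\phi(2n)\binom{\lfloor2\delta n\rfloor}{j}K^j.
\]
Since $\binom aj\big/\binom bj\leq(a/b)^j$ for $j\leq a\leq b$, we obtain
\[
\abs\Acal\leq\left(\frac{2\delta K\mu^{2\ell}}{\eps}\right)^j\phi(2n)\mu^n=2^{-j}\phi(2n)\mu^n.
\]
This proves the proposition, because $j$ grows linearly in $n$ and $\phi(2n)=e^{o(n)}$.
\end{proof}

\section{From local renewals to renewals}\label{sec:gap}

Fix $\delta$ as in Proposition~\ref{pro:local}. In this section we remove the time window and prove our main estimate.

\begin{pro}\label{pro:gap}
The SAWs $w$ with fewer than $\delta\abs w/2$ renewals form a rare family.
\end{pro}

We need two lemmas. Say that a gate $f$ \emph{points at} a vertex $v$ if $v\in R_f$, and let $h_v(w)$ be the number of renewals of $w$ that point at $v$. By Lemma~\ref{lem:glue}(i), these are the first $h_v(w)$ renewals of $w$.

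\begin{lem}\label{lem:point}
There are $\lambda>1$ and $C$ such that for all $x,v\in V$ and $m\geq0$,
\[
\sum_w\lambda^{h_v(w)}\leq C\phi(m)^2\mu^m,
\]
where the sum is over the SAWs of length $m$ from $x$.
\end{lem}
\begin{proof}
Give a bridge $\beta$ the weight $\mu^{1-\abs\beta}$. By \eqref{eq:kraft}, the bridges of a given rank that start with a given gate have total weight at most $1$. Let $q_p(v)$ be the total weight of the bridges of rank $p$ that start with $f_0$ and whose last step points at $v$, and let $q_p=\sup_vq_p(v)\leq1$. All renewals of such a bridge point at $v$. Splitting it at a renewal and using invariance, we get
\begin{equation}\label{eq:submult}
q_{p+p'}(v)\leq q_p(v)\,q_{p'}.
\end{equation}

By Lemma~\ref{lem:two}, $R$ contains disjoint cones $D_1$ and $D_2$. Let $\beta_i$ be the bridge formed by $f_0$, a shortest path in $R$ from the head of $f_0$ to $D_i$, and an exit with territory in $D_i$. Let $p_i$ be its rank. For every $v$ there is an $i$ with $v\notin D_i$. The last step of this $\beta_i$ does not point at $v$, so $q_{p_i}(v)\leq1-\mu^{1-\abs{\beta_i}}$. By \eqref{eq:submult} we first get $q_{p_1+p_2}<1$, and then that $q_p$ decays exponentially in $p$. Choose $\lambda>1$ with $\sum_p\lambda^pq_p<\infty$.

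A walk $w$ with $h_v(w)=p+1$ consists of a SAW from $x$ ending with the first renewal of $w$, a bridge of rank $p$ that starts with this renewal and whose last step points at $v$, and a final SAW. The first and last pieces have length at most $m$. Allowing also for $h_v(w)=0$, we obtain
\[
\mu^{-m}\sum_w\lambda^{h_v(w)}\leq\phi(m)+\phi(m)^2\sum_{p\geq0}\lambda^{p+1}q_p.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:twopoint}
There are $C',\tau>0$ such that for all $x,y\in V$ and $n\geq0$, at most $C'e^{-\tau n}\mu^n$ SAWs of length $n$ lead from $x$ to $y$.
\end{lem}
\begin{proof}
Take $\lambda$ and $C$ for which both Lemma~\ref{lem:point} and its reversed form hold, and fix $M$ so large that $C\phi(M)^2\leq\lambda^{\delta M/4}$. Let $N^+(w)$ and $N^-(w)$ count the $M$-renewals $f$ of $w$ with $x\in R_f$ and with $x\in L_f$, respectively.

Cut a SAW of length $n$ into $\lceil n/M\rceil$ consecutive blocks of length at most $M$. Each $M$-renewal is a renewal of its block. Applying Lemma~\ref{lem:point} with $v=x$ to one block after another gives
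\[
\sum_w\lambda^{N^+(w)}\leq\bigl(C\phi(M)^2\bigr)^{\lceil n/M\rceil}\mu^n\leq\lambda^{\delta(n+M)/4}\mu^n,
\]
where the sum is over the SAWs of length $n$ from $x$. So at most $\lambda^{\delta(M-n)/4}\mu^n$ of them have $N^+(w)\geq\delta n/2$. By the reversed form of this argument, the same bound holds for the number of SAWs of length $n$ that end at $y$ and have $N^-(w)\geq\delta n/2$. Every other SAW of length $n$ from $x$ to $y$ has $N^+(w)+N^-(w)<\delta n$, and such walks are rare by Proposition~\ref{pro:local}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:gap}]
Call a SAW a \emph{loop} if its endpoints are at distance at most $d_0$. By Lemma~\ref{lem:twopoint}, at most $C''e^{-\tau m}\mu^m$ loops of length $m$ start at any given vertex, for some constant $C''$. Set
\[
\eta=\frac{\tau\delta}{24},\qquad\chi=\sum_{m\geq0}\bar c_m\mu^{-m}e^{-\eta m}<\infty,
\]
and choose $M$ so that $\sum_{m>M}C''e^{-\tau m/2}\leq1/(2\chi)$. A loop is \emph{long} if its length exceeds $M$.

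By Proposition~\ref{pro:local}, it is enough to count the SAWs $w$ of length $n$ from a vertex $x$ in which at least $\delta n/2$ steps are $M$-renewals but not renewals. If $f$ is such a step, then another step of $w$, more than $M$ steps away, goes between $L_f$ and $R_f$. These two steps and the steps between them form a long loop. So at least $\delta n/2$ steps of $w$ lie on subwalks that are long loops. Choose a longest such subwalk, discard all those sharing a step with it, and repeat. Each discarded loop lies within the threefold enlargement, in time, of a chosen one. Hence $w$ is a concatenation
\[
w=\alpha_0\sigma_1\alpha_1\cdots\sigma_p\alpha_p,
\]
where the $\alpha_i$ are SAWs, possibly of length $0$, and the $\sigma_i$ are long loops of total length at least $\delta n/6$.

Weight a concatenation of SAWs $\alpha_i$ and long loops $\sigma_i$ by giving a factor $e^{-\eta}/\mu$ to each step of an $\alpha_i$ and a factor $e^{\tau/2}/\mu$ to each step of a $\sigma_i$. All such concatenations starting at $x$, of all lengths, have total weight at most
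\[
\sum_{p\geq0}\chi^{p+1}(2\chi)^{-p}=2\chi.
\]
The one obtained from $w$ has weight at least $\mu^{-n}e^{\tau\delta n/12-\eta n}=\mu^{-n}e^{\eta n}$. So there are at most $2\chi e^{-\eta n}\mu^n$ walks $w$ of this kind.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

It remains to combine Proposition~\ref{pro:gap} with the renewal structure of Section~\ref{sec:renewals}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $F(z)=\sum_nc_nz^n$. Let $F_0(z)$ be the sum of $z^{\abs w}$ over the SAWs from $o$ without renewals, and $F^-(z)$ the same sum over the SAWs from $o$ whose only renewal is their last step. Let $F^+(z)$ be the sum of $z^{\abs w-1}$ over the SAWs that start with $f_0$ and have $f_0$ as their only renewal. Splitting walks at their first and last renewals, Lemma~\ref{lem:glue} gives
\begin{equation}\label{eq:renewal}
F(z)=F_0(z)+F^-(z)\sum_{p\geq0}I(z)^p\,F^+(z)=F_0(z)+\frac{F^-(z)F^+(z)}{1-I(z)}.
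\end{equation}
The series $F_0$, $F^-$, $F^+$ and $I$ count walks with at most two renewals. By Proposition~\ref{pro:gap}, they all have radius of convergence greater than $1/\mu$. If $I(1/\mu)<1$, then \eqref{eq:renewal} would show that $F$ converges at some $z>1/\mu$, contrary to \eqref{eq:mu}. So $I(1/\mu)=1$ by \eqref{eq:kraft}.

Let $k$ be the greatest common divisor of the exponents that occur in $I$. These exponents are positive, and the coefficients of $I$ are non-negative. Hence, for $\abs z\leq1/\mu$, we have $I(z)=1$ exactly when $(\mu z)^k=1$. At each such point $zI'(z)=I'(1/\mu)/\mu>0$, so these zeros of $1-I$ are simple. Therefore there are constants $b_\zeta$ such that
\[
F(z)-\sum_{\zeta^k=1}\frac{b_\zeta}{1-\zeta\mu z}
\]
extends analytically to a disc of radius greater than $1/\mu$. Comparing coefficients gives, for some $c>0$,
\[
c_n\mu^{-n}=a_r+O(e^{-cn})\quad\text{for }n\equiv r\pmod k,\qquad\text{where }a_r=\sum_{\zeta^k=1}b_\zeta\zeta^r.
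\]
Each $a_r$ is a limit of positive numbers, and $a_r=0$ would contradict \eqref{eq:mu}. This proves the asymptotic formula. The two-sided bound follows because $c_n\geq1$ for all $n$. If $G$ is transitive, then $c_{m+n}\leq c_mc_n$, and Fekete's lemma gives $c_n\geq\mu^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ballistic}]
Fix a geodesic from $w_0$ to $w_n$. For each renewal $f$ of $w$ we have $w_0\in L_f$ and $w_n\in R_f$, so some edge of the geodesic joins $L_f$ to $R_f$. This edge is within distance $d_0$ of $f$, so a given edge serves at most $N$ gates $f$, where $N$ is a constant. Thus $w$ has at most $Nd_G(w_0,w_n)$ renewals. Proposition~\ref{pro:gap} and the bound $c_n\geq C_1\mu^n$ now give $t>0$ and $n_0\geq1$ such that
\[
\mathbb P_n\left(d_G(w_0,w_n)<\frac{\delta n}{2N}\right)\leq e^{-tn}\qquad(n\geq n_0).
\]
Since $d_G(w_0,w_n)\geq1$ whenever $n\geq1$, the theorem holds with $c=\min\{\delta/(2N),1/n_0\}$.
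\end{proof}

Finally we pass to arbitrary transitive graphs, by the same reduction as in \cite{LLP}. Hutchcroft \cite[Theorems~1.3 and~1.4]{Hut} proved that both conclusions of Theorem~\ref{thm:transitive} hold on every connected, locally finite graph with a transitive non-unimodular group of automorphisms.

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
If $\Gamma$ fixes no end, apply Theorems~\ref{thm:count} and~\ref{thm:ballistic}. If $\Gamma$ fixes an end $\omega$, it suffices to show that $\Gamma$ is not unimodular. Write $x\to_my$ if $d_G(x,y)=m$ and $x$ belongs to a component of $G-B(y,\rho)$ in which $\omega$ does not lie. This relation is $\Gamma$-invariant. If $\Gamma$ were unimodular, the mass transport principle \cite[Chapter~8]{LP} would give
\[
\abs{\{y:o\to_my\}}=\abs{\{x:x\to_mo\}}\qquad\text{for all }m.
\]
Fix a geodesic ray from $o$ that belongs to $\omega$. If $o\to_my$, then $B(y,\rho)$ meets this ray at a vertex whose distance from $o$ is within $\rho$ of $m$. So the left side is at most $(2\rho+1)\abs{B(o,\rho)}$. On the other hand, $G-B(o,\rho)$ has an infinite component in which $\omega$ does not lie. By Lemma~\ref{lem:two} this component contains arbitrarily many disjoint cones, and each of them meets every large sphere around $o$. So the right side tends to infinity with $m$, a contradiction.
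\end{proof}

\end{document}
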